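\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,enumitem,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\QH}{\mathrm{QH}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\set}[1]{\left\{#1\right\}}


\begin{document}
\title{Equivariant displacements via heavy sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Cant and Sampietro Christ: if a monotone Lagrangian in $\C P^{n-1}$ has non-zero quantum cohomology mod $2$, then no Hamiltonian isotopy of $\C^{n}$ commuting with $z\mapsto -z$ displaces its Hopf preimage. The proof uses no equivariant Floer theory. An explicit formula turns an equivariant displacement into an ordinary one in a large projective space, where it would displace a heavy set. The argument applies to the preimage of any heavy set.
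\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Call a Hamiltonian isotopy $\varphi_{t}$ of $\C^{n}$ \emph{equivariant} if $\varphi_{t}(-z)=-\varphi_{t}(z)$ for all $z$ and $t$. A translation displaces any compact subset of $\C^{n}$, but translations are not equivariant, and some Lagrangians cannot be displaced without breaking the symmetry. Writing $\pr:S^{2n-1}\to \C P^{n-1}$ for the Hopf map, the main theorem of \cite{CS} is:

\begin{theorem}[Cant--Sampietro Christ]\label{thm:main}
Let $K\subset \C P^{n-1}$ be a closed Lagrangian such that:
\begin{enumerate}
\item $K$ is monotone, and its minimal Maslov number is at least $2$,
\item its Biran--Cornea quantum cohomology over $\Z/2\Z$ is non-zero.
\end{enumerate}
Then $L=\pr^{-1}(K)$ satisfies $\varphi_{1}(L)\cap L\neq\emptyset$ for every equivariant Hamiltonian isotopy $\varphi_{t}$ of $\C^{n}$.
\end{theorem}

The proof in \cite{CS} builds a Borel equivariant pearl complex, establishes its invariance and a displacement criterion, and then computes it by stretching the neck as in \cite{BK}. Our purpose is to prove Theorem \ref{thm:main} without these steps. We introduce no new moduli spaces, and we never study holomorphic disks on $L$ or $K$. Besides the standard non-equivariant facts listed in \S\ref{sec:heavy}, we need one Floer-theoretic computation. It concerns a single coefficient in the pearl differential of an explicit Lagrangian, which does not depend on $K$, and the coefficient vanishes by symmetry.

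\begin{remark}
The case $n=1$ is an area comparison; see Appendix \ref{app:plane}. Until then we assume $n\geq 2$.
\end{remark}

\subsection{Heavy sets}\label{sec:heavy}

All Floer and quantum homologies are taken over $\Z/2\Z$, and Lagrangians are closed and connected, as in \cite{BC}. We write $\QH(K)$ for quantum homology over the Laurent polynomial ring. Passing to cohomology, or to Laurent series, does not affect whether it vanishes.

For a closed monotone symplectic manifold $M$, Entov and Polterovich \cite{EP06,EP09} define:
\begin{equation*}
\zeta_{M}(H)=\lim_{s\to\infty}c([M],sH)/s,\qquad H\in C^{\infty}(M),
\end{equation*}
where $c([M],\cdot)$ is the spectral invariant of the unit. A non-empty closed set $X\subset M$ is \emph{heavy} if $\zeta_{M}(H)\geq \min_{X}H$ for all $H$. We use the following known properties.
\begin{enumerate}[label=(Z\arabic*)]
\item\label{Z1} $\zeta_{M}(H\circ\Phi)=\zeta_{M}(H)$ for each Hamiltonian diffeomorphism $\Phi$ \cite{EP06}.
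\item\label{Z2} If $M\times M'$ is monotone, then $\zeta_{M\times M'}(H\oplus H')=\zeta_{M}(H)+\zeta_{M'}(H')$, where $(H\oplus H')(p,p')=H(p)+H'(p')$ \cite[Theorem 5.1]{EP09}.
\item\label{Z3} A monotone Lagrangian $K\subset M$ with minimal Maslov number at least $2$ and $\QH(K)\neq0$ is heavy \cite[Theorem 1.2.7 and Remark 1.2.9]{BC}. This goes back to ideas of Albers \cite{Al}.
\item\label{Z4} If $M$ is a complex projective space, then $\zeta_{M}(-H)=-\zeta_{M}(H)$ \cite{EP03,EP06}.\footnote{The usual argument works mod $2$. Duality gives $c([M],-H)=-c([\mathrm{pt}],H)$, as in the proof of \cite[Corollary 1.2.8]{BC}. Since $[\mathrm{pt}]$ is invertible in the quantum homology of $M$, the triangle inequality bounds $\abs{c([M],H)-c([\mathrm{pt}],H)}$ independently of $H$. Now replace $H$ by $sH$, divide by $s$, and let $s\to\infty$.}
\end{enumerate}
By \ref{Z4}, a heavy subset $X$ of a projective space satisfies:
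\begin{equation}\label{eq:two-sided}
\min_{X}H\leq \zeta(H)\leq \max_{X}H\quad\text{for all }H.
\end{equation}
In particular, \emph{two heavy subsets of a projective space intersect}: otherwise apply \eqref{eq:two-sided} to a function equal to $0$ on one and to $1$ on the other.

It is convenient to normalize spheres and projective spaces by:
\begin{equation*}
S_{k}=\set{z\in\C^{k}:\abs{z}^{2}=k},\qquad P_{k}=S_{k}/S^{1}=\C P^{k-1},
\end{equation*}
where $P_{k}$ has the reduced symplectic form. A line in $P_{k}$ has area $\pi k$ and Chern number $k$, so every product of these spaces is monotone. Note also that $S_{k}\times S_{\ell}\subset S_{k+\ell}$.

We call an $S^{1}$-invariant subset of $S_{k}$ \emph{heavy} if its image in $P_{k}$ is heavy. For $k\geq2$, an example is:
\begin{equation*}
R_{k}=\set{e^{i\theta}x:\theta\in\R\text{ and }x\in\R^{k}\cap S_{k}}.
\end{equation*}
Indeed, its image $\R P^{k-1}$ is monotone with minimal Maslov number $k$ and has non-zero quantum homology, so \ref{Z3} applies. (See \cite{Oh} or \cite[Corollary 1.2.11]{BC}; for $k=2$ it is the equator of the sphere.)

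Conjugation by a dilation preserves the class of equivariant Hamiltonian isotopies, so the radius of the sphere in Theorem \ref{thm:main} is irrelevant. By \ref{Z3}, that theorem is therefore the case $A=A'=L$ of:

\begin{theorem}\label{thm:heavy}
If $A,A'\subset S_{n}$ are heavy, then $\varphi_{1}(A)\cap A'\neq\emptyset$ for every equivariant Hamiltonian isotopy $\varphi_{t}$ of $\C^{n}$.
\end{theorem}

\subsection{From equivariant isotopies to ordinary ones}

The first ingredient is elementary, and is the only place where equivariance is used. We write points of $\C^{2m}=\C^{n}\times\C^{m-n}\times\C^{m}$ as triples.

\begin{theorem}\label{thm:extension}
Let $\varphi_{t}$ be an equivariant Hamiltonian isotopy of $\C^{n}$, and let $m>n$ be so large that $\abs{\varphi_{t}(z)}^{2}<n+m$ for all $z\in S_{n}$ and $t\in[0,1]$. Then there is a Hamiltonian diffeomorphism $\Phi$ of $P_{2m}$ such that:
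\begin{equation*}
\Phi[z:v:x]=[\varphi_{1}(z):v:\lambda x]
\end{equation*}
for all $z\in S_{n}$, $v\in S_{m-n}$ and $x\in\R^{m}\cap S_{m}$. Here $\lambda>0$ is determined by the condition $(\varphi_{1}(z),v,\lambda x)\in S_{2m}$.
\end{theorem}

\begin{remark}
The quotient $(L\times R_{m})/S^{1}=(L\times S^{m-1})/\pm$ is a finite dimensional approximation to the Borel construction of $L$. Such approximations are familiar in equivariant Floer theory; see, e.g., \cite{Ca}. Here we place one inside a projective space, where increasing $m$ creates room for the isotopy.
\end{remark}

\subsection{Main technical result}

The second ingredient produces heavy sets in large projective spaces. A bar denotes complex conjugation.

\begin{theorem}\label{thm:product}
If $k\geq2$ and $A,B\subset S_{k}$ are heavy, then $\bar{A}\times\bar{B}\subset S_{2k}$ is heavy.
\end{theorem}

\begin{remark}
Theorem \ref{thm:product} compares $\zeta$ on $P_{2k}$ with $\zeta$ on its symplectic reduction $P_{k}\times P_{k}$. Reduction of quasi-states is due to Borman \cite{Bo}, and Kawamoto \cite{Ka} proves a comparison of this kind for Donaldson divisors by means of the Gysin sequence of \cite{BK}. We instead show that the Lagrangian correspondence of the reduction is heavy. Similar correspondences between projective spaces were shown to have non-zero Floer cohomology by Wehrheim and Woodward \cite[\S6]{WW}, using quilts. Our computation uses a symmetry to cancel the contributions of different homology classes of disks, an idea due to J.~Smith \cite{Sm}. None of the results of these papers is needed below.
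\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:heavy} using Theorems \ref{thm:extension} and \ref{thm:product}]
Since $\bar{R}_{k}=R_{k}$, two applications of Theorem \ref{thm:product} show:
\begin{equation}\label{eq:step}
A\subset S_{k}\text{ is heavy}\implies A\times R_{k}\times R_{2k}\subset S_{4k}\text{ is heavy}.
\end{equation}
Choose $r\geq1$ so large that Theorem \ref{thm:extension} applies with $2m=4^{r}n$, and set:
\begin{equation*}
V=R_{n}\times R_{2n}\times R_{4n}\times\dots\times R_{m/2}\subset S_{m-n}.
\end{equation*}
Applying \eqref{eq:step} $r$ times, we see that:
\begin{equation*}
X=\pr(A\times V\times R_{m})\quad\text{and}\quad X'=\pr(A'\times V\times R_{m})
\end{equation*}
are heavy in $P_{2m}$. By \ref{Z1} so is $\Phi(X)$, and hence $\Phi(X)$ meets $X'$.

Because $A$ and $V$ are $S^{1}$-invariant, each point of $X$ has the form $[z:v:x]$ with $z\in A$, $v\in V$ and $x\in\R^{m}\cap S_{m}$. For one such point we have $[\varphi_{1}(z):v:\lambda x]\in X'$. The vector $(\varphi_{1}(z),v,\lambda x)$ lies on $S_{2m}$, so it belongs to the $S^{1}$-invariant set $A'\times V\times R_{m}$. Thus $\varphi_{1}(z)\in A'$.
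\end{proof}

\subsection{Further questions}

Our argument bypasses the equivariant quantum cohomology of \cite{CS}, and so does not recover its computation there, or the results of \cite{CS} on free involutions. Is there a version of the argument for $\Z/p\Z$, a case left open in \cite{CS}? One would need a replacement for $R_{m}$ which is heavy in characteristic $p$, and near which a phase is defined up to $p$th roots of unity.

\subsection{Outline of the rest of the paper}

Theorem \ref{thm:extension} is proved in \S\ref{sec:extension} and Theorem \ref{thm:product} in \S\ref{sec:product}. The two sections are independent.

\section{Extending an equivariant isotopy and the proof of Theorem \ref{thm:extension}}\label{sec:extension}

Let $H_{t}$ generate $\varphi_{t}$. By equivariance $H_{t}(-z)$ generates the same isotopy, so $H_{t}(-z)-H_{t}(z)$ is independent of $z$. It vanishes at $z=0$, so $H_{t}$ is even.

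For $w\in\C^{m}$ let $Q(w)=w_{1}^{2}+\dots+w_{m}^{2}$. Where $Q(w)\neq0$, the angle $\theta(w)=\frac{1}{2}\arg Q(w)$ is defined modulo $\pi$. Since $H_{t}$ is even, the formula:
\begin{equation*}
G_{t}(z,v,w)=H_{t}(e^{-i\theta(w)}z)
\end{equation*}
defines a smooth function on the open set $\set{Q(w)\neq0}\subset\C^{2m}$. As $\theta(e^{i\alpha}w)=\theta(w)+\alpha$, it is invariant under the diagonal circle action. Hence its Hamiltonian vector field $X_{G_{t}}$ is tangent to $S_{2m}$, and projects to the Hamiltonian vector field of the induced function $g_{t}$ on $U=\set{Q(w)\neq0}\subset P_{2m}$.

Write $w=x+iy$, so that $Q(w)=\abs{x}^{2}-\abs{y}^{2}+2i\langle x,y\rangle$. At a point with $y=0$ and $x\neq0$ we may take $\theta=0$, and $d\theta=\langle x,dy\rangle/\abs{x}^{2}$. At such a point $dG_{t}$ is therefore the sum of $dH_{t}$ and a real multiple of $\langle x,dy\rangle$, and so:
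\begin{equation}\label{eq:vector-field}
X_{G_{t}}(z,v,x)=(X_{H_{t}}(z),0,\kappa x)\quad\text{for some }\kappa\in\R.
\end{equation}
If the point lies on $S_{2m}$, there is only one value of $\kappa$ for which the right hand side is tangent to $S_{2m}$.

Now let $z\in S_{n}$, $v\in S_{m-n}$ and $x\in\R^{m}\cap S_{m}$, and consider the curve:
\begin{equation*}
t\mapsto(\varphi_{t}(z),v,\lambda_{t}x),\quad\text{where }\lambda_{t}>0\text{ solves }\abs{\varphi_{t}(z)}^{2}+m\lambda_{t}^{2}=n+m.
\end{equation*}
It is defined for $t\in[0,1]$ by the choice of $m$, starts at $(z,v,x)$, and lies on $S_{2m}$. Its velocity has the form \eqref{eq:vector-field} and is tangent to $S_{2m}$, so it is an integral curve of $X_{G_{t}}$.

The projections of these curves fill a compact subset of $U$. Pick $\chi\in C_{c}^{\infty}(U)$ equal to $1$ near this subset, and extend $\chi g_{t}$ by zero to $P_{2m}$. Its time-one map is the required $\Phi$.\hfill$\square$

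\section{The reduction correspondence and the proof of Theorem \ref{thm:product}}\label{sec:product}

Fix $k\geq2$, let $W=P_{k}\times P_{k}\times P_{2k}$, and define:
\begin{equation*}
C=\set{([z],[w],[\bar{z}:\bar{w}]):z,w\in S_{k}}\subset W.
\end{equation*}
This is an embedded copy of $(S_{k}\times S_{k})/S^{1}$, of dimension $4k-3=\frac{1}{2}\dim W$. Conjugation reverses the symplectic form, so the form of $W$ pulls back to zero on $S_{k}\times S_{k}$. Thus $C$ is Lagrangian. It is preserved by the symplectomorphism:
\begin{equation*}
\sigma(p_{1},p_{2},[z:w])=(p_{2},p_{1},[w:z]).
\end{equation*}

\begin{lemma}\label{lem:C}
The Lagrangian $C$ is monotone with minimal Maslov number $2k$, and $\QH(C)\neq0$.
\end{lemma}

We prove the lemma in \S\ref{sec:topology} and \S\ref{sec:pearl}, and deduce Theorem \ref{thm:product} in \S\ref{sec:conclusion}.

\subsection{Classes of disks}\label{sec:topology}

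The first projection $C\to P_{k}$ is a bundle with $2$-connected fibre $S^{2k-1}$, and it has the section $[z]\mapsto([z],[z],[\bar{z}:\bar{z}])$. So $C$ is simply connected, and $\pi_{2}(C)$ is generated by the restriction of this section to a line. If $\alpha,\beta,\gamma$ are the classes of lines in the three factors of $W$, the generator maps to $\alpha+\beta-\gamma$. Consequently:
\begin{equation*}
\pi_{2}(W,C)=H_{2}(W,C)=\Z\alpha\oplus\Z\beta.
\end{equation*}
The class $i\alpha+j\beta$ has area $\pi k(i+j)$ and Maslov index $\mu=2k(i+j)$. This proves the first assertion of Lemma \ref{lem:C}. Moreover $\sigma$ exchanges $\alpha$ and $\beta$. Since $i+j=1$ forces $i\neq j$, we obtain:
\begin{equation}\label{eq:free}
\text{the involution $\sigma$ fixes no class of Maslov index $2k$.}
\end{equation}

\subsection{The pearl differential}\label{sec:pearl}

We use the version of the pearl complex which records homology classes \cite[\S2.1 and Theorem A]{BC}. Let $\mathcal{R}$ be the graded $\Z/2\Z$-algebra whose basis consists of $1$ and the monomials $T^{D}$, for $D\in H_{2}(W,C)$ with $\mu(D)>0$, where $\deg T^{D}=-\mu(D)$. For generic data (a Morse function, a metric and an almost complex structure), the complex is the free $\mathcal{R}$-module on the critical points, graded by Morse index. The differential $d$ has degree $-1$, and weights a trajectory of total class $D$ by $T^{D}$. Up to isomorphism of graded $\mathcal{R}$-modules, the homology $\QH(C;\mathcal{R})$ is independent of the data. The complex computing $\QH(C)$ is obtained by substituting $T^{D}=q^{\mu(D)/2k}$ and inverting $q$, which has degree $-2k$.

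Pull back a perfect Morse function from $P_{k}$ to $C$, and perturb it by a height function on each of the $k$ critical spheres. The result has exactly one critical point of each of the indices:
\begin{equation*}
0,2,\dots,2k-2\quad\text{and}\quad 2k-1,2k+1,\dots,4k-3.
\end{equation*}
Let $x$ and $y$ be the critical points of index $4k-3$ and $2k-2$, respectively. Let $E\subset\mathcal{R}$ be the span of the $T^{D}$ with $\mu(D)=2k$. From the list of indices, the complex over $\mathcal{R}$:
\begin{itemize}
\item is spanned by $x$ in degree $4k-3$, and is zero in degrees $4k-2$ and $4k-4$,
\item is spanned by $y$ in degree $2k-2$, and equals $Ex$ in degree $2k-3$.
\end{itemize}
Hence $x$ represents the unique non-zero class in $\QH_{4k-3}(C;\mathcal{R})$, and $dy=px$ for some $p\in E$. The elements of $E$ which annihilate $[x]$ are exactly $0$ and $p$. So $p$ is determined by the graded module $\QH(C;\mathcal{R})$, and is the same for all generic data whose Morse function has the above indices.

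Pushing the data forward by $\sigma$ carries trajectories of class $D$ bijectively to trajectories of class $\sigma_{*}D$, and so replaces $p$ by $\sigma_{*}p$. Therefore $\sigma_{*}p=p$. By \eqref{eq:free}, the monomials of $p$ come in pairs, and $p$ becomes zero when each of them is replaced by $q$.

Thus $dy=0$ in the complex over $\Z/2\Z[q,q^{-1}]$. The degree $4k-2$ part of that complex is spanned by $q^{-1}y$, because $y$ is the only critical point whose index is $-2$ modulo $2k$. It follows that the cycle $x$ is not a boundary, and Lemma \ref{lem:C} is proved.\hfill$\square$

\subsection{Proof of Theorem \ref{thm:product}}\label{sec:conclusion}

Let $H\in C^{\infty}(P_{2k})$, and let $b$ be any number smaller than the minimum of $H$ on $\pr(\bar{A}\times\bar{B})$. We must show $\zeta_{P_{2k}}(H)\geq b$.

Pick smooth functions $f,g\geq0$ on $P_{k}$ whose zero sets are $\pr(A)$ and $\pr(B)$. At a point of $C$ where $f[z]+g[w]=0$, we have $H[\bar{z}:\bar{w}]>b$. So $f[z]+g[w]$ has a positive lower bound on the compact subset of $C$ where $H[\bar{z}:\bar{w}]\leq b$. For $s>0$ large enough, it follows that:
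\begin{equation*}
sf\oplus sg\oplus H\geq b\quad\text{on }C.
\end{equation*}
By Lemma \ref{lem:C} and \ref{Z3}, $C$ is heavy in $W$. Together with \ref{Z2} this gives:
\begin{equation*}
b\leq\zeta_{W}(sf\oplus sg\oplus H)=\zeta_{P_{k}}(sf)+\zeta_{P_{k}}(sg)+\zeta_{P_{2k}}(H).
\end{equation*}
The functions $sf$ and $sg$ vanish on heavy sets, so $\zeta_{P_{k}}(sf)=\zeta_{P_{k}}(sg)=0$ by \eqref{eq:two-sided}. This completes the proof.\hfill$\square$

\appendix

\section{Theorem \ref{thm:main} when $n=1$}\label{app:plane}

Here $L$ bounds a closed disk $\Delta\subset\C$ centred at the origin. Equivariance forces $\varphi_{1}(0)=0$, so the disks $\Delta$ and $\varphi_{1}(\Delta)$ meet. If their boundaries were disjoint, one disk would lie in the interior of the other. This is impossible, because their areas agree. A version for families of maps is given in \cite[Appendix B]{CS}.

\end{document}
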